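\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\bfC}{\mathbb{C}}
\newcommand{\bfG}{\mathbb{G}}
\newcommand{\bfL}{\mathbb{L}}
\newcommand{\bfR}{\mathbb{R}}
\newcommand{\bfZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\jn}{\langle n \rangle}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
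\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remarkth}[definition]{Remark}
\newenvironment{remark}{\begin{remarkth}}{\hfill$\diamond$\end{remarkth}}
\newenvironment{mproof}{\noindent\textbf{Proof:}\,}{\hfill$\Box$\medskip}

\title{Long-time energy conservation for multisymplectic integrators
  and its breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine for how long multisymplectic variational integrators
  for wave equations in one space dimension conserve energy, when the
  mesh width $h$ tends to zero at a fixed Courant number.  For fields
  with values in a Lie groupoid, we construct a modified local energy
  law from the Poincar\'e-Cartan forms.  It controls all solutions of
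  bounded energy, however large or rough, up to times of order
  $h^{2-N/2}$, where $N \ge 3$ is fixed by the width of the numerical
  frequency band.  This exponent is optimal.  We then show that the
  exponentially long conservation known for symplectic integrators
  fails for the Preissman box scheme: for a semilinear system with a
  quartic potential, and on every sufficiently fine mesh, uniformly
  analytic data produce an energy error of order one in time
  $O(h^{-5})$.  For the leapfrog scheme, no Sobolev bound on the data
  guarantees more than a polynomial time.
\end{abstract}

\section{Introduction}

The use of symplectic integrators in mechanics rests largely on a
theorem of Benettin and Giorgilli \cite{BG} (see also \cite{HLW}): for
an analytic Hamiltonian, the energy error stays small for a time that
is exponentially long in the inverse step size.  Marsden, Patrick and
Shkoller \cite{MPS} carried the variational construction of such
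integrators over to field theories, and found very good energy
behaviour in long simulations of the sine-Gordon equation.  Bridges
and Reich \cite{BR} reached multisymplectic integrators from the
Hamiltonian side, with the Preissman box scheme as their main example.
Vankerschaver and Cantrijn \cite{VC} then extended the variational
theory to fields with values in a Lie groupoid.  They named robust
integrators for PDEs as the eventual goal, and pointed out that the
benefit of multisymplecticity was being judged one equation at a time.

A general theory has been lacking since.  The backward error analysis
of Moore and Reich \cite{MR} and of Islas and Schober \cite{IS} is
formal, and the survey \cite{GHL} records no proven result on the
long-time behaviour of multisymplectic methods.  The obstacle is that,
at a fixed Courant number, the time step is not small compared with
the shortest period on the mesh.

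More is known about spectral discretizations of semilinear equations.
Cohen, Hairer and Lubich \cite{CHL} treated small smooth solutions of
wave equations under non-resonance conditions.  Faou and Gr\'ebert
\cite{FG} constructed modified energies for splitting methods for
Schr\"odinger equations, to an order that depends on the Courant
number, and Abou Khalil and Bernier \cite{AB} did so for small
Klein-Gordon fields in the energy space.  Energy drift at resonant
time steps was proved for Schr\"odinger equations in \cite{FJ}.  For
wave equations, the case of solutions that are neither small nor
analytic is listed as open in \cite{OV}.

Our aim is to establish what multisymplectic integrators do and do not
guarantee in one space dimension.  The answer is governed by the
largest angle $\Theta$ through which a linear mode turns in one time
step.  If $\Theta < \pi$ and $N = \lceil 2\pi/\Theta \rceil$, we
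obtain a modified local energy law which controls every solution of
bounded energy up to times of order $h^{2-N/2}$
(theorem~\ref{thm:main}).  No smallness or regularity of the data and
no Diophantine condition is assumed, and the result covers wave maps,
discrete Lie-Poisson equations, quasilinear equations and non-uniform
spatial meshes.  The exponent cannot be improved
(theorem~\ref{thm:sharp}).  The box scheme has $\Theta = \pi$, and we
prove that the analogue of the Benettin-Giorgilli theorem is false for
it: data that are exponentially close to constants, in an analytic
norm, lead to an energy error of order one in time $O(h^{-5})$
(theorem~\ref{thm:box}).  We finish with a polynomial upper bound for
the leapfrog scheme in every Sobolev class (theorem~\ref{thm:leap}).
These last two results hold on all fine meshes and for all but
countably many Courant numbers in the relevant range, so that the
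drift is not an effect of specially chosen step sizes.

\section{Discrete field theories on Lie groupoids} \label{sec:setup}

We first collect what is needed from \cite{VC}, and then single out
the Lagrangians that discretize wave equations.

\subsection{Discrete fields.  The field equations}

Let $G$ be a Lie groupoid over a compact manifold $Q$, with source
$\alpha$ and target $\beta$; the product $gg'$ is defined when
$\beta(g) = \alpha(g')$.  The fibre $A_qG$ of its Lie algebroid is the
tangent space to $\alpha^{-1}(q)$ at the unit $q$.  The main examples
are the pair groupoid $Q \times Q$, for which $AG = TQ$, and Lie
groups.

We use the rectangular mesh whose vertex $(j,n)$ lies at $x = jh$, $t
= n\tau$.  Here $h = 2\pi/J$ with $J$ an integer, and $\tau = \lambda
h$, where the \emph{Courant number} $\lambda > 0$ is fixed.  Let
$\calV$ be the set of vertices in some consecutive rows.  A
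\emph{discrete field} is a groupoid morphism $\phi: \calV \times \calV
\to G$, which we take to be $J$-periodic in $j$.  We write $\phi(j,n)
\in Q$ for the image of a vertex.  The face with corners
\[
  x_1 = (j,n), \quad x_2 = (j+1,n), \quad x_3 = (j+1,n+1), \quad x_4
  = (j,n+1)
\]
is mapped to $[g]_j^n = (g_1, \ldots, g_4)$, where $g_i =
\phi(x_i,x_{i+1})$ and indices are taken modulo $4$.  This is a point
of the manifold $\bfG^4$ of composable quadruples whose product is a
unit.

A discrete Lagrangian is a function $L_j$ on $\bfG^4$, which we allow
to depend periodically on the column $j$.  Let $v \in
A_{\alpha(g_i)}G$ be tangent to a curve $\gamma(t)$ in the
$\alpha$-fibre.  The value on $v$ of the \emph{Poincar\'e-Cartan form}
$\theta^{(i)}_{j,n}$ is the derivative of $L_j$ at $[g]_j^n$ when
$g_{i-1}$ and $g_i$ are replaced by $g_{i-1}\gamma(t)$ and
$\gamma(t)^{-1}g_i$.  The action $\sum L_j([g]_j^n)$ is stationary if
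and only if
\be \label{FE}
  \theta^{(1)}_{j,n} + \theta^{(2)}_{j-1,n} + \theta^{(3)}_{j-1,n-1} +
  \theta^{(4)}_{j,n-1} = 0 \quad \text{in } A^\ast_{\phi(j,n)}G
\ee
at each interior vertex.  These field equations are multisymplectic
\cite{MPS, VC}.

\subsection{Lagrangians of wave type}

Fix a bundle metric on $AG$, a metric connection, and a diffeomorphism
$\exp$ from a neighbourhood of the zero section of $AG$ onto a
neighbourhood of $Q$ in $G$, which maps $A_qG$ into $\alpha^{-1}(q)$,
sends $0$ to $q$ and has the identity as its derivative there.  Its
inverse is denoted by $\log$.  For a quadruple close to the units, put
$v_1 = 0$, $v_2 = \log g_1$, $v_3 = \log (g_1g_2)$, $v_4 = \log
g_4^{-1}$, and
\be \label{abc}
  a = \frac{v_3+v_4-v_1-v_2}{2}, \quad b = \frac{v_2+v_3-v_1-v_4}{2},
  \quad c = v_1-v_2+v_3-v_4.
\ee
These three vectors of $A_{\alpha(g_1)}G$ are coordinates on $\bfG^4$
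near $Q$.  For a smooth field $u$ they approximate $\tau u_t$, $hu_x$
and $\tau h u_{xt}$.

\begin{definition} \label{def:wave}
  A discrete Lagrangian is \emph{of wave type} if, on a fixed
  neighbourhood of $Q$ in $\bfG^4$,
  \[
    L_j = \tfrac12 \fm_j(a,c) - \tfrac12 \fk_j(b) + R_j - \tau^2 P_j,
  \]
  where $\fm_j$ and $\fk_j$ are nonnegative fibrewise quadratic forms,
  $R_j = O(|(a,b,c)|^3)$, $P_j \ge 0$, and all four are bounded in
  $C^\infty$ uniformly in $j$ and $h$.  It has \emph{bandwidth}
  $\Theta \in (0,\pi)$ if $\fm_j$ and $\fk_j$ are uniformly positive
  definite and
  \be \label{band}
    \fk_j(c) \le 4\tan^2(\Theta/2) \, \fm_j(a,c) \quad \text{for all
    } a, c.
  \ee
\end{definition}

When the faces between rows $n$ and $n+1$ are mapped into this
neighbourhood, we define the \emph{discrete energy}
\be \label{energy}
  E^n = \frac{h}{\tau^2} \sum_{j=0}^{J-1} \Big( \tfrac12 \fm_j +
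  \tfrac12 \fk_j + \tau^2 P_j \Big)([g]_j^n).
\ee
For a Lagrangian with a bandwidth, a bound on $E^n$ is a discrete $H^1
\times L^2$ bound.

\begin{example} \label{ex:leap}
  For a potential $V \ge 0$ on $Q$, the \emph{leapfrog scheme} is
  given by
  \[
    L = \frac{|\log g_2|^2 + |\log g_4|^2}{4} - \lambda^2 \,
    \frac{|\log g_1|^2 + |\log g_3|^2}{4} - \frac{\tau^2}{4} \sum_i
    V(\alpha(g_i)).
  \]
  Here $\fm = |a|^2 + \frac14(1-\lambda^2)|c|^2$ and $\fk =
  \lambda^2|b|^2$, so that $\Theta = 2\arcsin\lambda$ for $\lambda <
  1$.  On the pair groupoid of a flat torus this is the five-point
  scheme for
  \be \label{NLW}
    u_{tt} - u_{xx} + \nabla V(u) = 0, \qquad x \in \bfR/2\pi\bfZ.
  \ee
  On the pair groupoid of a Riemannian manifold it discretizes wave
  maps, and on a Lie group it gives discrete Lie-Poisson equations for
  the chiral field.  Different metrics in the first two terms lead to
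  quasilinear equations, and a dependence on $j$ accounts for variable
  coefficients or a quasi-uniform spatial mesh.
\end{example}

\begin{example} \label{ex:box}
  After elimination of its auxiliary variables, the Preissman
  \emph{box scheme} \cite{BR} for (\ref{NLW}) is the field equation of
  \[
    L = \tfrac12 |a|^2 - \tfrac12 \lambda^2 |b|^2 - \tau^2 V(\bar u),
  \]
  where $\bar u$ is the mean of the four corner values.  The form $\fm
  = |a|^2$ is degenerate: this is the limiting case $\Theta = \pi$.
  Adding $\frac18 \sigma |c|^2$ to $L$, with $\sigma > 0$, gives the
  bandwidth $\Theta = 2\arctan(\lambda/\sqrt\sigma)$.
\end{example}

\begin{remark} \label{rem:proper}
  The results of the next section also apply to (\ref{NLW}) with $u
  \in \bfR^d$, if $V \ge 0$ tends to infinity at infinity.  Indeed, a
  bound on $E^n$ then confines the field to a fixed ball, and we may
  modify $V$ far outside this ball and regard it as a function on a
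  torus.
\end{remark}

\section{The modified energy} \label{sec:energy}

In this section $L$ has bandwidth $\Theta < \pi$.  We put
\[
  N = \lceil 2\pi/\Theta \rceil \ge 3, \qquad \eps = \sqrt h, \qquad
  n_0 = \lfloor \eps^{-1/5} \rfloor, \qquad \jn = 1 + |n|.
\]
Until section~\ref{sec:long}, we consider a field given on rows $0$
and $1$ with $E^0 \le E_\ast$.  Constants may depend on $E_\ast$,
$\lambda$, $\Theta$ and the bounds in definition~\ref{def:wave}, but
never on $h$, which is assumed small.

\subsection{Overview}

A field of bounded energy is not small, but its increments across the
edges of a row have $\ell^2$ norm $O(\eps)$.  For a few steps the
solution can therefore be expanded in powers of $\eps$, and the term
of degree $s$ contains only time frequencies in $[-s\Theta, s\Theta]$.
We differentiate the field in time by a convolution and use the result
as a variation, as in Noether's theorem.  The chain rule then fails
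only because of aliasing.  After averaging in time, aliasing requires
frequencies that add up to about $2\pi$, and this first happens in
degree $N$.

The condition $(N-1)\Theta < 2\pi$ plays the role of the CFL
conditions in \cite{AB, FG}.  Band-limited interpolation was combined
with Noether's theorem in \cite{OWW}, for the momentum of analytic
semi-discrete fields.  In mechanics, modified Hamiltonians were
obtained from weighted sums along an orbit in \cite{GV, SH}.

\subsection{The field equations near a row} \label{sec:chart}

Put $q_j = \phi(j,0)$ and let $\calX = \bigoplus_{j=0}^{J-1}
A_{q_j}G$, with the $\ell^2$ norm.  We describe the field by
\[
  \xi_j = \log\phi\big((j,0),(j+1,0)\big), \qquad
  v_j^n = \log\phi\big((j,0),(j,n)\big).
\]
Then $v^0 = 0$, and (\ref{energy}) gives $\|\xi\| + \|v^1\| \le
C\eps$.  For small $y = (v,v') \in \calX^2$, let $\Lambda_j(y)$ be the
value of $L_j$ on the quadruple with
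\begin{gather*}
  g_1 = (\exp v_j)^{-1} \exp\xi_j \exp v_{j+1}, \\
  g_2 = (\exp v_{j+1})^{-1}\exp v'_{j+1}, \qquad
  g_4 = (\exp v'_j)^{-1}\exp v_j.
\end{gather*}
With $y^n = (v^n,v^{n+1})$ we have $L_j([g]_j^n) = \Lambda_j(y^n)$.
Varying the vertex $(j,n)$ amounts to varying $v_j^n$, so (\ref{FE})
are the ordinary discrete Euler-Lagrange equations of $\bfL = \sum_j
\Lambda_j$.

In the $j$th face we identify $A_{q_{j+1}}G$ with $A_{q_j}G$ by
parallel transport along $t \mapsto \beta(\exp t\xi_j)$, and we write
$\nabla_j v = v_{j+1} - v_j$.  Then $\Lambda_j$ is a function of
$(\xi_j, v_j, v_{j+1}, v'_j, v'_{j+1})$ with uniformly bounded
derivatives.  To first order in these variables, groupoid
multiplication is addition.  Hence, apart from the terms $\tau^2P_j$
and terms of degree at least three, $\bfL$ is equal to
\[
  \bfL_2(v,v') = \tfrac12 \langle M(v'-v), v'-v \rangle - \tfrac12
  \sum_j \fk_j\big(\xi_j + \tfrac12\nabla_j(v+v')\big).
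\]
Here and below, the symmetric operators $M$ and $K$ are given by
\[
  \langle Mv,v \rangle = \sum_j \fm_j\big(\tfrac12(v_j+v_{j+1}),
  \nabla_jv\big), \qquad \langle Kv,v \rangle = \sum_j
  \fk_j(\nabla_jv),
\]
with the forms evaluated at $q_j$.  We have $C^{-1} \le M \le C$, and
$0 \le K \le 4\tan^2(\Theta/2)M$ by (\ref{band}).  It follows that
$(M+K/4)^{-1}(M-K/4) = \cos\Omega$, where $\Omega$ is self-adjoint for
the inner product defined by $M+K/4$ and has its spectrum in
$[0,\Theta]$.  The field equations become
\be \label{rec}
  v^{n+1} - 2(\cos\Omega)v^n + v^{n-1} = \calN(v^{n-1},v^n,v^{n+1}).
\ee

Each $\Lambda_j$ involves only two columns, and $\|\cdot\|_{\ell^\infty}
\le \|\cdot\|_{\ell^2}$.  Therefore the derivatives of $\calN: \calX^3
\to \calX$ are bounded on a fixed ball, uniformly in $J$.  By the
Cauchy-Schwarz inequality, the same holds for the derivatives of order
at least two of $\Lambda = (\Lambda_j)_j: \calX^2 \to \ell^1$.
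Finally,
\[
  \|\calN(0)\| + \|D\calN(0)\| + \|D\Lambda(0)\| \le C\big(\|\xi\| +
  \tau^2\sqrt J\big) \le C\eps.
\]
In particular $\calN$ is a contraction on a fixed small ball, in which
$v^{n+1}$ is determined by $v^{n-1}$ and $v^n$.  We always take this
branch of the solution.  It does not depend on the row at which the
coordinates are centred.

\begin{lemma} \label{lem:expand}
  The field extends to a solution on the rows $|n| \le 3n_0$, and
  there
  \be \label{expansion}
    \Big\| v^n - \sum_{1 \le s < k} v_{(s)}^n \Big\| \le C\eps^k
    \jn^{4k-2}, \qquad 1 \le k \le N.
  \ee
  Here $v_{(s)}^n$ is defined for all $n \in \bfZ$, satisfies
  $\|v_{(s)}^n\| \le C\eps^s\jn^{4s-2}$, and is a finite linear
  combination, with vector coefficients, of sequences $n^l
  e^{in\omega}$ with $\omega$ real and $|\omega| \le s\Theta$.
\end{lemma}
\begin{mproof}
The fundamental solution of the left-hand side of (\ref{rec}) is
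$\sin(n\Omega)/\sin\Omega$, whose norm is at most $C|n|$.  Thus a
right-hand side bounded by $\jn^l$, with zero data at $n = 0,1$,
produces a solution bounded by $C\jn^{l+2}$.  On sequences with
$\|v^n\| \le C\eps\jn^2$ for $|n| \le 3n_0$, the Lipschitz constant of
$\calN$ is $O(\eps n_0^2)$.  As $\eps n_0^4 \to 0$, the contraction
principle gives the solution and the case $k = 1$.

Let $v_{(1)}$ solve the linear equation with right-hand side
$\calN(0)$ and data $(0,v^1)$.  For $s \ge 2$, let $v_{(s)}$ solve it
with zero data and right-hand side
\[
  D\calN(0)\mathbf v_{(s-1)} + \sum_{r \ge 2} \frac{1}{r!}
  \sum_{s_1+\cdots+s_r = s} D^r\calN(0)(\mathbf v_{(s_1)}, \ldots,
  \mathbf v_{(s_r)}),
\]
where $\mathbf v = (v^{n-1},v^n,v^{n+1})$.  By induction this
right-hand side is $O(\eps^s\jn^{4s-4})$, which gives the bound on
$v_{(s)}$.  Frequencies add in multilinear expressions, and solving
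the linear equation in the finite-dimensional space $\calX$ introduces
no new frequencies other than eigenvalues of $\pm\Omega$.  This gives
the form of $v_{(s)}$.  By Taylor's formula, $\sum_{s<k} v_{(s)}$
satisfies (\ref{rec}) up to $O(\eps^k\jn^{4k-4})$ for $|n| < 3n_0$.
The contraction estimate, used with the weight $\jn^{4k-2}$, now
yields (\ref{expansion}).
\end{mproof}

\subsection{The local conservation law}

Choose $\eta > 0$ with $(N-1)\Theta < 2\pi - 3\eta$.  For a sequence
$d$, write $\hat d(\omega) = \sum_m d_m e^{im\omega}$.  We fix three
real, rapidly decreasing sequences $d$, $w$, $z$ such that $\hat w$
and $\hat z$ are supported in $[-\eta,\eta] + 2\pi\bfZ$, $\hat w(0) =
\hat z(0) = 1$, and
\be \label{kernels}
  \hat d(\omega) = i\omega, \qquad (e^{i\omega}-1)\hat z(\omega) =
  i\omega \hat w(\omega) \qquad \text{for } |\omega| \le \pi-\eta.
\ee
As a substitute for $\tau\partial_t\phi$ we take
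\[
  X_j^n = \sum_{|m| \le n_0} d_m \log\phi\big((j,n),(j,n+m)\big) \in
  A_{\phi(j,n)}G.
\]
Let $\vartheta^{(i)}_{j,n}$ be the value of $\theta^{(i)}_{j,n}$ on
the vector $X$ at the corner $x_i$ of the face.

\begin{definition}
  The \emph{modified energy density} and \emph{flux} are
  \begin{align*}
    e_j^n &= -\frac{1}{\tau^2} \sum_{|m| \le n_0} \Big( w_m
    \big(\vartheta^{(1)}_{j,n+m} + \vartheta^{(2)}_{j,n+m}\big) + z_m
    L_j([g]_j^{n+m}) \Big), \\
    f_j^n &= -\frac{h}{\tau^3} \sum_{|m| \le n_0} w_m
    \big(\vartheta^{(1)}_{j,n+m+1} + \vartheta^{(4)}_{j,n+m}\big).
  \end{align*}
  The \emph{modified energy} is $\calH^n = h\sum_j e_j^n$.
\end{definition}

These quantities do not refer to the coordinates of
section~\ref{sec:chart}.  They depend only on the field in columns $j$
and $j+1$, during a time $O(h^{9/10})$.

\begin{prop} \label{prop:local}
  If $E^n \le E_\ast$, then
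  \be \label{local}
    h \sum_j \left| \frac{e_j^{n+1}-e_j^n}{\tau} +
      \frac{f_{j+1}^n-f_j^n}{h} \right| \le Ch^{N/2-2}.
  \ee
\end{prop}
\begin{mproof}
It suffices to treat row $0$.  Let $\rho_j$ be $\tau^3$ times the
expression between bars; we must show that $\|\rho\|_{\ell^1} \le
C\eps^N$.  The field equation at the vertex $(j+1,n+1)$ gives
\[
  \vartheta^{(3)}_{j,n} = -\vartheta^{(1)}_{j+1,n+1} -
  \vartheta^{(2)}_{j,n+1} - \vartheta^{(4)}_{j+1,n},
\]
and hence
\[
  \rho_j = \sum_{|n| \le n_0} \Big( w_n \sum_{i=1}^4
  \vartheta^{(i)}_{j,n} - z_n\big(\Lambda_j(y^{n+1}) -
  \Lambda_j(y^n)\big) \Big).
\]
For small $v, \tilde v \in A_qG$, put
\[
  \Xi(v,\tilde v) = \frac{\d}{\d t}\Big|_{t=0} \log\Big( \exp v \cdot
  \exp\big(t\log((\exp v)^{-1}\exp\tilde v)\big) \Big).
\]
Then $\Xi(v,v) = 0$ and $D_2\Xi(v,v) = \id$, and the variation $X_j^n$
changes $v_j^n$ at the rate $\sum_m d_m\Xi(v_j^n,v_j^{n+m})$.  Apply
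$\Xi$ componentwise and set $F(y,\tilde y) = D\Lambda(y)\Xi(y,\tilde
y)$.  This map into $\ell^1$ has uniformly bounded derivatives, and
\begin{gather}
  F(y,y) = 0, \qquad D_2F(y,y) = D\Lambda(y), \label{chain} \\
  \rho = \sum_{|n|,|m| \le n_0} w_nd_m F(y^n,y^{n+m}) - \sum_{|n| \le
    n_0} z_n\big(\Lambda(y^{n+1}) - \Lambda(y^n)\big). \label{rho}
\end{gather}

Let $F^{[r]}$ and $\Lambda^{[r]}$ be the Taylor terms of degree $r$ at
the origin; they also satisfy (\ref{chain}).  Let $\calR_r$ be the
symmetric $r$-linear form, on complex sequences of polynomial growth,
obtained by inserting these terms in (\ref{rho}), summing over all
integers and polarizing.  By lemma~\ref{lem:expand},
\be \label{multi}
  \rho = \sum_{r \ge 1} \; \sum_{s_1+\cdots+s_r < N}
  \calR_r(y_{(s_1)}, \ldots, y_{(s_r)}) + O(\eps^N) \quad \text{in }
  \ell^1,
\ee
where $y_{(s)}^n = (v_{(s)}^n, v_{(s)}^{n+1})$.  Indeed, the rapid
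decrease of $d$, $w$ and $z$ absorbs all powers of $n$ and $m$, and
makes the tails beyond $n_0$ smaller than any power of $\eps$.

We claim that
\be \label{claim}
  \calR_r(Y_1e^{in\omega_1}, \ldots, Y_re^{in\omega_r}) = 0 \quad
  \text{if } |\omega_1| + \cdots + |\omega_r| < 2\pi-3\eta.
\ee
Let $y(t) = \sum_k \mu_kY_ke^{it\omega_k}$ for real $t$.  Put $\omega
= \sum_k\omega_k$, and $\omega_I = \sum_{k \in I}\omega_k$ for $I
\subset \{1,\ldots,r\}$.  The coefficients of $\mu_1\cdots\mu_r$ in
$F^{[r]}(y(t),y(t+m))$ and in $\Lambda^{[r]}(y(t))$ have the form
$e^{it\omega}\sum_I F_Ie^{im\omega_I}$ and $e^{it\omega}\Lambda_\ast$.
Differentiating in $m$ at $m = 0$ and using (\ref{chain}), we find
$\sum_I\omega_IF_I = \omega\Lambda_\ast$.  Up to a factor $r!$, the
left-hand side of (\ref{claim}) equals
\[
  \hat w(\omega)\sum_I \hat d(\omega_I)F_I - \hat
  z(\omega)(e^{i\omega}-1)\Lambda_\ast.
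\]
Since $|\omega| < 2\pi-\eta$, both terms vanish unless $|\omega| \le
\eta$.  In that case
\[
  2|\omega_I| \le |\omega_I - \omega_{I^c}| + |\omega| < 2\pi-2\eta
\]
for every $I$.  By (\ref{kernels}), the expression is then $i\hat
w(\omega)(\sum_I\omega_IF_I - \omega\Lambda_\ast) = 0$.  This proves
the claim.

Differentiation with respect to the $\omega_k$ shows that
(\ref{claim}) remains true when the arguments are multiplied by powers
of $n$.  Since $(N-1)\Theta < 2\pi-3\eta$, every term of the sum in
(\ref{multi}) vanishes.
\end{mproof}

\subsection{Comparison with the discrete energy}

\begin{prop} \label{prop:compare}
  If $E^n \le E_\ast$, then
  \be \label{compare}
    E^n - C\sqrt h \le \calH^n \le \frac{\Theta}{\sin\Theta}E^n +
    C\sqrt h.
  \ee
\end{prop}
\begin{mproof}
We again work at row $0$.  Let $\bar v^n$ solve the Euler-Lagrange
equations of $\bfL_2$ with data $(0,v^1)$, and put $p^n =
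-D_1\bfL_2(\bar v^n,\bar v^{n+1})$.  The constant term of these
equations differs from $\calN(0)$ by $O(\eps^2)$, so $v^n = \bar v^n +
O(\eps^2\jn^6)$ by lemma~\ref{lem:expand}.  Moreover $\Xi(v,\tilde v)
= \tilde v - v$ up to quadratic terms, and $\tau^2\sum_jP_j$ changes
by $O(\tau^2\sqrt J\eps\jn^2)$ between rows $0$ and $n$.  Therefore,
up to $O(\eps^3)$,
\[
  \frac{\tau^2}{h}\calH^0 = \sum_{n,m \in \bfZ} w_nd_m \langle p^n,
  \bar v^{n+m}-\bar v^n \rangle - \sum_{n \in \bfZ} z_n\bfL_2(\bar
  v^n,\bar v^{n+1}) + \tau^2\sum_jP_j([g]_j^0).
\]
To the same accuracy, $\tau^2E^0/h$ is the sum of the last term and of
the two terms of $\bfL_2(0,v^1)$, both taken with a plus sign.

Write $\xi = \xi^\perp + \nabla v_\ast$, with $\xi^\perp$ orthogonal
to the range of $\nabla$ for the form $\sum_j\fk_j$.  The constant
$\frac12\sum_j\fk_j(\xi_j^\perp)$ contributes equally to both
energies.  Expand $\bar v^n + v_\ast$ in an $M$-orthonormal basis that
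diagonalizes $K$.  What remains of $\bfL_2$ is a sum of scalar
Lagrangians
\be \label{mode}
  l(Y,Y') = \tfrac12(Y'-Y)^2 - \tfrac12\tan^2(\omega/2)(Y+Y')^2,
  \qquad 0 \le \omega \le \Theta,
\ee
and both energies split accordingly.

If $\omega = 0$, then $Y^n = Y^0 + np$, and the mode contributes
$p^2/2$ to both.  If $\omega > 0$, then $Y^n = A\cos\varphi_n$ with
$\varphi_n = n\omega+\varphi_0$, and $p^n =
-2A\tan(\omega/2)\sin\varphi_n$.  Put $I = A^2\tan(\omega/2)$.  The
contribution to $\tau^2E^0/h$ is $I\sin\omega$.  Since $2\Theta <
2\pi-3\eta$, formula (\ref{kernels}) gives
\[
  p^n\sum_m d_m(Y^{n+m}-Y^n) = I\omega(1-\cos2\varphi_n).
\]
Also $l(Y^n,Y^{n+1}) = \frac12(p^{n+1}Y^{n+1}-p^nY^n) = -\frac12
I(\sin2\varphi_{n+1}-\sin2\varphi_n)$, so that
\[
  \sum_n z_n \, l(Y^n,Y^{n+1}) = -I\omega\sum_n w_n\cos2\varphi_n;
\]
both sides vanish if $2\omega > \eta$.  The contribution to
$\tau^2\calH^0/h$ is therefore $I\omega$.  The result follows from $1
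\le \omega/\sin\omega \le \Theta/\sin\Theta$, $P_j \ge 0$ and
$h\tau^{-2}\eps^3 = O(\sqrt h)$.
\end{mproof}

\subsection{Conservation over long times} \label{sec:long}

The two propositions combine into an estimate that requires no a
priori information about the solution.

\begin{theorem} \label{thm:main}
  Let $L$ be a Lagrangian of wave type with bandwidth $\Theta < \pi$,
  and let $N = \lceil 2\pi/\Theta \rceil$.  For every $E_\ast > 0$
  there are $c_0, C, h_0 > 0$ with the following property.  If $h <
  h_0$, every field on rows $0$ and $1$ with $E^0 \le E_\ast$ extends
  to a solution for $0 \le t = n\tau \le c_0h^{2-N/2}$.  On this
  interval the local law (\ref{local}) and the comparison
  (\ref{compare}) hold, and
  \begin{gather*}
    |\calH^n - \calH^0| \le Cth^{N/2-2}, \\
    \frac{\sin\Theta}{\Theta}E^0 - C\big(\sqrt h + th^{N/2-2}\big) \le
    E^n \le \frac{\Theta}{\sin\Theta}E^0 + C\big(\sqrt h +
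    th^{N/2-2}\big).
  \end{gather*}
\end{theorem}
\begin{mproof}
Put $E_1 = E_\ast\Theta/\sin\Theta + 1$.  By lemma~\ref{lem:expand}
there is a constant $E_2 \ge E_1$ such that, whenever $E^n \le E_1$,
the solution continues and $E^{n+1} \le E_2$.  We use
propositions~\ref{prop:local} and~\ref{prop:compare} with the bound
$E_2$.  Suppose that $E^m \le E_1$ for $m \le n$.  Summing
(\ref{local}) over these rows, we get $|\calH^{n+1}-\calH^0| \le
C(n+1)\tau h^{N/2-2}$, because the fluxes cancel.  If $(n+1)\tau \le
c_0h^{2-N/2}$, then (\ref{compare}) gives $E^{n+1} \le
E_\ast\Theta/\sin\Theta + C(\sqrt h + c_0)$, which is at most $E_1$
for $c_0$ and $h_0$ small.  By induction $E^n \le E_1$ on the whole
interval, and the stated bounds follow.
\end{mproof}

The time interval grows as $h \to 0$ as soon as $N \ge 5$.  For the
leapfrog scheme $N = \lceil \pi/\arcsin\lambda \rceil$, so this means
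$\lambda < 1/\sqrt2$.  One can also narrow the band without reducing
the time step.

\begin{corollary} \label{cor:cure}
  Let $\lambda > 0$ be arbitrary, and add $\frac18\sigma|c|^2$ to the
  Lagrangian of the box scheme.  If $\sigma = \sigma(h)$ tends to
  infinity slowly enough through the integers, then for all $k$ and
  $E_\ast$,
  \[
    \sup \big\{ |E^n-E^0| : E^0 \le E_\ast, \ 0 \le n\tau \le h^{-k}
    \big\} \to 0 \quad \text{as } h \to 0.
  \]
\end{corollary}
\begin{mproof}
For $\sigma = i$ the bandwidth $\Theta_i$ tends to $0$ and $N_i \to
\infty$.  By theorem~\ref{thm:main} there is $h_i > 0$ such that
$|E^n-E^0| \le (\Theta_i/\sin\Theta_i-1)E^0 + 1/i$ whenever $h < h_i$,
$E^0 \le i$ and $n\tau \le h^{3-N_i/2}$.  It suffices to have $h <
h_{\sigma(h)}$.
\end{mproof}

The resulting scheme is still multisymplectic, has the nine-point
stencil of the box scheme, and has consistency error $O(\sigma h^2)$.

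\subsection{Optimality of the exponent}

\begin{theorem} \label{thm:sharp}
  For every $N \ge 3$ and $\lambda > 0$ there is a Lagrangian of wave
  type with bandwidth $2\pi/N$, defined for even $J$ and discretizing
  $\frac12(u_t^2-u_x^2)$, with the following property.  For every
  $E_\ast$ and all small $h$, the energy $E^n$ exceeds $E_\ast$
  \begin{enumerate}
  \item before time $Ch^{2-N/2}$, for suitable data with $E^0 = 1$;
  \item before time $Ch^{5-2N}$, for the data $u^0 = u^1 = \cos x$.
  \end{enumerate}
\end{theorem}
\begin{mproof}
Let $\Theta = 2\pi/N$ and $\mu = \lambda^2/(4\tan^2(\Theta/2))$, and
let $l$ be given by (\ref{mode}) with $\omega = \Theta$.  By the
formulas following (\ref{mode}), $\mu l$ generates the rotation $\zeta
\mapsto e^{i\Theta}\zeta$ in the coordinate $\zeta = Y -
ip/(2\mu\tan(\Theta/2))$.  Let $\Psi$ be the time-one map of
$\dot\zeta = -\overline\zeta{}^{N-1}$ near the origin.  It preserves
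area and commutes with this rotation.  As $\sin\Theta \ne 0$, the map
$e^{i\Theta}\Psi$ has a generating function $S = \mu l +
O(|(Y,Y')|^N)$.

Take for $G$ the pair groupoid of a circle.  Each face meets one even
and one odd column.  With $Y = u_{\mathrm{even}} - u_{\mathrm{odd}}$,
put
\[
  L_j = \tfrac12(u_{\mathrm{odd}}^{n+1}-u_{\mathrm{odd}}^n)^2 +
  S(Y^n,Y^{n+1}).
\]
Then $\fm_j = (a \pm c/2)^2 + \mu c^2$ and $\fk_j = \lambda^2b^2$.
Hence (\ref{band}) holds, and $L_j/\tau^2 \to \frac12(u_t^2-u_x^2)$ on
smooth fields.

Take data $u^0 = u^1$ that are even in $j$.  The solution stays even,
and the field equation in column $0$ says that $Y^n = u_0^n-u_1^n$
solves the Euler-Lagrange equation of $S$.  Thus $\zeta_n =
e^{in\Theta}\Psi^n(\zeta_0)$.  If $Y^0 = Y^1$ is small and positive,
then $\arg\zeta_0 = -\Theta/2 + o(1)$, so that $\chi = -\Re\zeta^N$ is
initially at least $\frac12(Y^0)^N$.  Along the flow,
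\[
  \dot\chi = N|\zeta|^{2N-2} \ge N\chi^{2-2/N}.
\]
Hence $\zeta_n$ leaves a fixed small disc within $C(Y^0)^{2-N}$ steps.
But as long as $E^n \le E_\ast$, the solution continues and $|\zeta_n|
= O(\sqrt h)$.  So the energy exceeds $E_\ast$ before time
$Ch(Y^0)^{2-N}$.  For the first statement, take $u^0$ equal to $\sqrt
h$ at $j = 0$ and to $0$ elsewhere.  For the second, note that $Y^0 =
1-\cos h$.
\end{mproof}

\section{Forcing by a horseshoe} \label{sec:horseshoe}

The scheme of theorem~\ref{thm:sharp} was built around an exact
resonance.  In a standard scheme, resonances are missed by a small
amount, and they are detuned further as the amplitudes change.  We
overcome this by letting a chaotic motion drive the resonant mode, and
by choosing its itinerary step by step so that the mode always gains.
Choosing itineraries in this way is a familiar method in the study of
energy growth for mechanical systems \cite{BT, GT}.  We prove a
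version that is uniform in the perturbation and applies to numerical
maps.

\subsection{Chaotic pairs}

Let $U$ and $B$ be smooth functions on $\bfR^2$, with $U(q) \to
\infty$ as $|q| \to \infty$.  Write $\bx = (q,p)$ and $H = \frac12|p|^2
+ U(q)$, and let $X_H$ and $\Phi_t$ be the Hamiltonian vector field
and its flow.

\begin{definition}
  The pair $(U,B)$ is \emph{chaotic} if some level $H = H_0$ contains
  a hyperbolic periodic orbit $\gamma$, of period $T$, and a
  homoclinic orbit $\Gamma$ to $\gamma$, transverse within that level,
  such that $t \mapsto B(\Gamma(t))$ is not $T$-periodic.
\end{definition}

\begin{example} \label{ex:chaotic}
  Let $U = \frac14(q_1^2-1)^2 + \frac12q_2^2 + \mu q_1^2q_2^2$ and $B
  = 1+q_1^2$, with $\mu > 0$ small.  The orbit $q = (0,\cos t)$ is
  hyperbolic.  The Melnikov potential
  \[
    \int_\bfR \frac{2\cos^2(t+t_0)}{\cosh^2t} \, \d t = 2 +
    \frac{2\pi}{\sinh\pi}\cos2t_0
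  \]
  has nondegenerate critical points, so there is a transverse
  homoclinic orbit \cite{HM}.  Along it, $B$ tends to $1$ without
  being constant.  The pair is therefore chaotic.
\end{example}

For a chaotic pair, the function
\[
  \calM(\Delta) = \int_\bfR \big(B(\Gamma(t)) - B(\Gamma(t-T))\big)
  e^{i\Delta t} \, \d t
\]
is the Fourier transform of a nonzero, exponentially decreasing
function, and so is real analytic and not identically zero.  Hence the
\emph{exceptional set}
\[
  \calZ = (\pi/T)\bfZ \cup \{\Delta \in \bfR: \calM(\Delta) = 0\}
\]
is closed and discrete.

Fix $\Delta \notin \calZ$.  As $e^{i\Delta T} \ne 1$, there is a
smooth complex function $g$ of $\bx$, with compact support, such that
$\tilde B = B - X_Hg - i\Delta g$ vanishes on $\gamma$.  Replacing $B$
by $\tilde B$ changes the integrand of $\calM(\Delta)$ by the
derivative of a function that vanishes at infinity.  It follows that
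\[
  M_0 := \int_\bfR \tilde B(\Gamma(t))e^{i\Delta t} \, \d t =
  \frac{\calM(\Delta)}{1-e^{i\Delta T}} \ne 0.
\]

\subsection{The transition maps}

Let $\Sigma$ be a small surface transverse to $\gamma$ in the level $H
= H_0$.

\begin{lemma} \label{lem:strips}
  For every $\sigma > 0$ there are coordinates $(u,s)$ on $\Sigma$,
  finitely many compact sets $D_j \subset [-1,1]^2$, and smooth
  transition maps $\Pi_j(\bx) = \Phi_{T_j(\bx)}(\bx) \in \Sigma$,
  defined near $D_j$ with $T_j \ge 1$, such that the following holds,
  where $(u_+,s_+) = \Pi_j(u,s)$.
  \begin{enumerate}
  \item Every graph $s = s(u)$ over $[-1,1]$ with $|s| \le 1$ and
    $|s'| \le 1$ contains an arc in $D_j$ whose image joins $u_+ = -2$
    to $u_+ = 2$.  On $D_j$ we have $|s_+| \le \frac12$.
  \item Tangent vectors at $D_j$ with $|\d s| \le |\d u|$ satisfy
    \[
      |\d u_+| \ge 4|\d u|, \qquad |\d s_+| \le \tfrac12|\d u_+|,
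      \qquad |\d T_j| \le \sigma|\d u_+|.
    \]
  \item The integrals $I_j(\bx) = \int_0^{T_j(\bx)} \tilde
    B(\Phi_t\bx)e^{i\Delta t} \, \d t$ are bounded by $2|M_0|$ on
    $D_j$.  For each real $\chi$ there is a $j$ with
    $\Re(e^{i\chi}I_j) \ge |M_0|/3$ on $D_j$.
  \end{enumerate}
\end{lemma}
\begin{mproof}
This is the usual construction of a horseshoe \cite{Moser}, in which
we keep track of the time.  Choose coordinates in which the local
unstable and stable manifolds of the return map are the $u$-axis and
the $s$-axis.  We work in the square $[-\rho,\rho]^2$, with $\rho$
small, and divide the coordinates by $\rho$ at the end.  In the past,
$\Gamma$ meets the $u$-axis in points $\bx_j \to 0$, at times $t_j =
-jT + \mathrm{const} + o(1)$.  Since $\Delta T \notin \pi\bfZ$, the
group generated by $e^{i\Delta T}$ has at least three elements.  So
there is an $l$ such that, for each $\chi$, any $l$ consecutive
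integers include a $j$ with $\cos(\chi+j\Delta T) \ge 2/5$.  We use
$l$ consecutive large values of $j$.

Recall the inclination lemma \cite[ch.~2]{PdM}: curves that cross a
compact piece of the stable manifold at an angle bounded from below
contain arcs whose iterates converge uniformly in $C^1$ to the local
unstable manifold, and whose tangent vectors are expanded
exponentially.  Applied in backward time, it shows that the piece
$W_j$ of the stable manifold through $\bx_j$ is $C^1$-close to the
$s$-axis for $|s| \le 2\rho$.  All graphs of slope at most one in the
square therefore cross $W_j$ at an angle bounded from below.  Let
$\Pi_j$ follow the orbits near $W_j$ along $\Gamma$, and then for $k$
turns near $\gamma$.  Let $D_j$ be the strip around $W_j$ in the
square on which $|u_+| \le 2\rho$.  For large $k$, the inclination
lemma in forward time gives the first statement and the first two
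inequalities of the second.

Consider the successive images in $\Sigma$ of a vector with $|\d s|
\le |\d u|$.  After a number of returns independent of $k$, they have
slope at most one and grow geometrically.  For large $k$, the sum of
their lengths is thus at most $C|\d u_+|$, with $C$ independent of
$\rho$ and $j$.  Each return time is a smooth function, so $|\d T_j|
\le C|\d u_+|$.  After rescaling, this constant becomes $C\rho \le
\sigma$.

Finally, join $\bx \in D_j$ to a point $\bx' \in W_j$ by a horizontal
segment.  By the last estimate, the distances between corresponding
returns of $\bx$ and $\bx'$ have sum $O(\rho)$.  The same holds for
$\bx'$ and $\bx_j$: the arc of $W_j$ between them has length
$O(\rho)$, contracts geometrically during both passages near $\gamma$,
and is distorted by a bounded factor in between.  In particular, the
return times of $\bx$ and $\bx_j$ differ by $O(\rho)$ in total.  As
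$\tilde B \circ \Gamma$ is integrable,
\[
  I_j(\bx) = e^{-i\Delta t_j}M_0 + O(\rho) + o(1) \quad \text{as } j,
  k \to \infty.
\]
By the choice of $l$, this gives the third statement.
\end{mproof}

\subsection{Choosing the itinerary}

We now add two slow variables, which will be the logarithm $r$ of an
amplitude and a phase $\psi$.

\begin{prop} \label{prop:steer}
  Let $(U,B)$ be chaotic and $\Delta \notin \calZ$.  There are $\delta
  \in (0,\frac18)$ and $\eta, T_1 > 0$ with the following property.
  Consider a system
  \be \label{perturbed}
    \dot y = (X_H(\bx),0,0) + F(t,y), \qquad y = (\bx,r,\psi),
  \ee
  where $F$ and $D_yF$ are continuous and bounded by $\eta$.  For any
  $r(0)$ and $\psi(0)$ there is a solution with $H(\bx(0)) = H_0$ such
  that
  \[
    \int_t^{t+T_1} B(\bx(t'))\cos\big(\Delta t'+\psi(t')\big) \, \d t'
    \ge 1
  \]
  whenever $t \ge 0$ and $|H-H_0| \le 2\delta$ on $[0,t+T_1]$.
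\end{prop}
\begin{mproof}
Apply lemma~\ref{lem:strips} with $\sigma = 1/(100|\Delta|)$.  Extend
$\Sigma$ to a hypersurface with coordinates $(u,s,H)$.  We call a
curve of initial conditions on this hypersurface \emph{admissible} if
it is a $C^1$ graph $u \mapsto (s,H,r,\psi,t)$ over $[-1,1]$ with
\[
  |s| \le 1, \qquad |s'| \le 1, \qquad |(H,r,\psi)'| \le \delta,
  \qquad |t'| \le 2\sigma.
\]
For $F = 0$, the maps $\Pi_j$ extend smoothly to nearby energy levels
and leave $(H,r,\psi)$ unchanged.  As $\eta \to 0$, the transition
maps of (\ref{perturbed}) converge to these in $C^1$, uniformly in
$(r,\psi,t)$.  No time derivative of $F$ is needed here, since the
derivatives of a flow with respect to its initial and final times are
expressed by the vector field and the linearized flow.

Take an admissible curve on which $|H-H_0| \le 2\delta$, and consider
the arc over $D_j$ given by the lemma.  Choose first $\delta$ and then
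$\eta$ small.  Then the image of the arc crosses $|u_+| \le 1$ with
$|s_+| \le 1$.  The image of its tangent vector with $\d u = 1$
satisfies
\begin{gather*}
  |\d u_+| \ge 3, \qquad |\d s_+| \le |\d u_+|, \qquad |\d(H,r,\psi)_+|
  \le 2\delta, \\
  |\d t_+| \le 3\sigma + \sigma|\d u_+| \le 2\sigma|\d u_+|.
\end{gather*}
So for every $j$ the image contains an admissible curve.  The phase
$\chi = \Delta t+\psi$ differs on the original curve by at most
$1/50+\delta$ from its value at $u = 0$.  We choose $j$ for that
value, by the third statement of the lemma.  For $\delta$ and $\eta$
small, all orbits of the arc then satisfy
\be \label{gain}
  \Re\int \tilde B(\bx(t))e^{i\chi(t)} \, \d t \ge |M_0|/4,
\ee
where the integral is taken over the transition.

Start from the curve $s = 0$, $H = H_0$, $t = 0$, with the given $r$
and $\psi$, and repeat this step.  If some curve contains a point with
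$|H-H_0| > 2\delta$, we stop and take the orbit through that point.
Otherwise we obtain nested compact arcs of initial conditions, and we
take a point in their intersection.  In both cases, transitions
satisfying (\ref{gain}) cover the initial time interval on which
$|H-H_0| \le 2\delta$.

Let $T_0 = 1 + \max_j \max_{D_j} T_j$.  An interval of length $T_1$
contains at least $T_1/T_0-2$ whole transitions, and the rest of it
has length at most $2T_0$.  Moreover,
\[
  (B-\tilde B)e^{i\chi} = \frac{\d}{\d t}\big(ge^{i\chi}\big) +
  O(\eta).
\]
The integral of $B\cos\chi$ over the interval is thus at least
$T_1|M_0|/(4T_0) - C - C\eta T_1$.  This exceeds $1$ if $\eta$ is
small and $T_1$ is large.
\end{mproof}

\begin{corollary} \label{cor:steer}
  Let $r_0 < r_1$, possibly depending on $\tau$.  Let $y_{n+1} =
  \Psi_n(y_n)$ be a recursion defined for $|H-H_0| \le 2$ and $r \le
  r_1+1$, with $\Psi_n - \Phi_\tau \times \id = o(\tau)$ in $C^1$ as
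  $\tau \to 0$, uniformly in $n$.  Put $n_1 = \lceil T_1/\tau \rceil$.
  For small $\tau$ there is an orbit, starting with $H = H_0$ and $r =
  r_0$, such that
  \be \label{sum}
    \tau\sum_{m=n}^{n+n_1-1} B(\bx_m)\cos(\Delta m\tau+\psi_m) \ge
    \tfrac12 \quad \text{for } 0 \le n < n_\ast-n_1,
  \ee
  where $n_\ast \le \infty$ is the first index at which $|H-H_0| >
  \delta$ or $r > r_1$.
\end{corollary}
\begin{mproof}
Write $\Psi_n = (\Phi_\tau \times \id) \circ (\id + \tau F_n)$, and
cut off $F_n$ without changing it where $|H-H_0| \le 1$ and $r \le
r_1$.  Then $F_n = o(1)$ in $C^1$.  Let $\varsigma$ be a smooth
function on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$.  The
curves
\[
  y((n+s)\tau) = (\Phi_{s\tau} \times \id)\big(y_n +
  \tau\varsigma(s)F_n(y_n)\big), \qquad 0 \le s \le 1,
\]
are the solutions of a system (\ref{perturbed}) in which $F$ and
$D_yF$ are $o(1)$.  Apply the proposition, and note that the sum in
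(\ref{sum}) differs from the integral by $O(\tau)$.
\end{mproof}

\section{Examples of energy drift} \label{sec:examples}

We apply the preceding section to the two standard schemes for
(\ref{NLW}).  The field is $u = (q,z) \in \bfR^2 \times \bfC$, and the
potential has the form $V = W(q,|z|^2)$ with $W$ smooth.  For an
integer $k$ we look for solutions
\be \label{ansatz}
  u_j^n = (q^n, z^ne^{ikjh}), \qquad z^n \in \bfR.
\ee
These fields are the fixed points of a finite group of symmetries of
the action, generated by the shift in $j$ combined with a rotation of
$z$, and by the reflection in $j$ combined with conjugation.  Critical
points of the restricted action are therefore exact solutions of the
field equations.

We also use backward error analysis in finite dimensions
\cite[ch.~IX]{HLW}, in the following form.  Let the implicit midpoint
rule or the symplectic Euler method be applied to a Hamiltonian that
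ranges over a bounded subset of $C^\infty$.  For every $m$ there is a
modified Hamiltonian which, on compact sets, is $O(\tau)$-close to the
original one in $C^1$ and changes by $O(\tau^m)$ in one step.

\subsection{The box scheme}

The linear part of the implicit step of the box scheme has symbol
$\cos^2(kh/2) + \lambda^2\sin^2(kh/2) \ge \min(1,\lambda^2)$.  For
small $h$, a solution that stays in a fixed ball is therefore
determined by its first two rows.

\begin{theorem} \label{thm:box}
  Suppose that $U = W(\cdot,0)$ and $B = \partial_2W(\cdot,0)$ form a
  chaotic pair, and that $\lambda^{-2}, 2\lambda^{-2} \notin \calZ$.
  There is a $c_0 > 0$ such that, for every $\varrho > 0$ and all
  sufficiently large $J$, the box scheme has a solution with the
  following properties, where $C$ does not depend on $h$.
  \begin{enumerate}
  \item The data $u^0$ and $(u^1-u^0)/\tau$ are trigonometric
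    polynomials in $x$.  On the strip $|\operatorname{Im} x| \le
    \varrho$, they differ by at most $e^{-1/h}$ from constants of size
    at most $C$.
  \item For some $n$ with $n\tau \le Ch^{-5}$ we have $E^n \ge E^0 +
    c_0$, and $|u| \le C$ until then.
  \end{enumerate}
\end{theorem}
\begin{mproof}
Let $\nu = 1$ if $J$ is even and $\nu = \frac12$ if $J$ is odd.  In
(\ref{ansatz}) take
\[
  k = \frac J2 - \nu, \qquad z^n = \frac{(-1)^n \, Y^n}{\lambda
    \cos(\nu h/2)}.
\]
Write $\bar Y = (Y^n+Y^{n+1})/2$ and $\dot Y = (Y^{n+1}-Y^n)/\tau$,
and similarly for $q$.  The alternating signs exchange means and
differences.  The $z$-components of $a$, $\lambda b$ and $\bar u$ have
moduli $\tau\omega|\bar Y|$, $\tau|\dot Y|$ and $\sqrt\epsilon \,
|\dot Y|$, where
\[
  \omega = \frac{2\tan(\nu h/2)}{\lambda\tau} = \frac{\nu}{\lambda^2}
  + O(h^2), \qquad \epsilon = \frac{h^2}{4}\tan^2\frac{\nu h}{2} =
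  \frac{\nu^2h^4}{16} + O(h^6).
\]
Therefore
\begin{align}
  L/\tau^2 &= \tfrac12|\dot q|^2 - \tfrac12\dot Y^2 +
  \tfrac12\omega^2\bar Y^2 - W(\bar q,\epsilon\dot Y^2),
  \label{boxL} \\
  E^n/2\pi &= \tfrac12|\dot q|^2 + \tfrac12\dot Y^2 +
  \tfrac12\omega^2\bar Y^2 + W(\bar q,\epsilon\dot Y^2). \label{boxE}
\end{align}
Now (\ref{boxL}) is the midpoint discretization of a regular
mechanical Lagrangian, so its Euler-Lagrange equations are the
implicit midpoint rule for the corresponding Hamiltonian
\cite[ch.~VI]{HLW}.  Let $-\varpi$ be the momentum of $Y$, and put
$\zeta = \varpi + i\omega Y$.  On bounded sets this Hamiltonian is
\be \label{boxK}
  \calK = H(\bx) - \tfrac12|\zeta|^2 + \epsilon\varpi^2\big(B(q) +
  O(\epsilon)\big),
\ee
where the remainder is a smooth function of $(q,\varpi)$ and is
$O(\epsilon)$ with all its derivatives.  The equation for $\zeta$ is
\[
  \frac{\d\zeta}{\d t} = i\omega\zeta - 2i\epsilon\omega\big(B(q) +
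  O(\epsilon)\big)\Re\zeta.
\]
With $\zeta_n = e^{r_n+i\varphi_n}$, one step of the midpoint rule
gives
\[
  \frac{\zeta_{n+1}}{\zeta_n} = \frac{1+i\tau\omega/2}{1-i\tau\omega/2}
  \Big( 1 - 2i\tau\epsilon\omega\big(B(\bx_n)e^{-i\varphi_n}
  \cos\varphi_n + O(\tau)\big) \Big).
\]
The remainder is $O(\tau)$ in $C^1$ as a function of
$(\bx,r,\varphi)$, uniformly for $r \le 1$, and the first factor has
modulus one.  Put $\Delta = 2\nu/\lambda^2 \notin \calZ$ and $\psi_n =
2\varphi_n + \pi/2 - \Delta n\tau$.  Then
\be \label{boxr}
  r_{n+1}-r_n = \tau\epsilon\omega\big(B(\bx_n)\cos(\Delta
  n\tau+\psi_n) + O(\tau)\big),
\ee
while $\psi_{n+1}-\psi_n$ and $\bx_{n+1}-\Phi_\tau(\bx_n)$ are
$O(\tau^3)$ in $C^1$.

We may thus apply corollary~\ref{cor:steer}, with $r_1 = 0$ and $r_0 =
-(\pi\varrho+2)/h$.  Since $z^0$ and $z^1$ are $O(e^{r_0})$ and $k \le
\pi/h$, the data are as in the first statement.  By (\ref{sum}) and
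(\ref{boxr}), $r$ increases by at least $\epsilon\omega/4$ in every
$n_1$ steps before $n_\ast$.  Hence
\[
  n_\ast\tau \le C|r_0|/\epsilon \le Ch^{-5}.
\]
Until then the orbit is bounded, so by backward error analysis $\calK$
is conserved up to $O(h)$.  In view of (\ref{boxK}), this means that
\[
  H(\bx_n) - H_0 = \tfrac12|\zeta_n|^2 + O(h), \qquad n \le n_\ast.
\]
At $n_\ast$ we have $|H-H_0| > \delta$ or $|\zeta| > 1$, and in both
cases it follows that $H-H_0 > \delta$.  Finally, (\ref{boxE}) gives
$E^n = 2\pi(H(\bx_n)+\frac12|\zeta_n|^2) + O(h)$, so that
$E^{n_\ast}-E^0 \ge 4\pi\delta - O(h)$.
\end{mproof}

By example~\ref{ex:chaotic}, the theorem applies to the quartic
potential
\[
  V = \tfrac14(q_1^2-1)^2 + \tfrac12q_2^2 + \mu q_1^2q_2^2 +
  (1+q_1^2)|z|^2
\]
for all $\lambda$ outside a discrete subset of $(0,\infty)$.
Replacing $V$ by $s^2V$ replaces $\calZ$ by $s\calZ$, so there is such
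a counterexample for every Courant number.

\begin{remark}
  The box scheme is known for having no spurious branch in its
  dispersion relation \cite{AM, FMR}.  The instability comes from the
  end of the physical branch, where the field alternates in both $j$
  and $n$.  By (\ref{boxK}), this mode carries \emph{negative} energy,
  so that it can grow together with the smooth part of the field.  In
  particular, the energy of the $x$-independent component $q$ is
  itself wrong by an amount of order one, and smoothing the output
  does not remove the error.  The substitution of alternating signs is
  the one used for the explicit midpoint rule in \cite{SS}.
\end{remark}

\subsection{The leapfrog scheme}

For the leapfrog scheme the band stops short of $\pi$, and the growth
has to come from a resonance of higher order.

\begin{theorem} \label{thm:leap}
  Let $(U,B)$ be a chaotic pair with $U, B \ge 0$, let $\ell \ge 2$ be
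  an integer, and let $V = U(q) + B(q)|z|^{2\ell}$.  For all $\lambda
  \in (\sin(\pi/2\ell),1)$ outside a countable set, the following
  holds.  For every $s \ge 1$, every $E_\ast$ and all sufficiently
  large $J$, the leapfrog scheme has a solution whose data
  $(u^0,(u^1-u^0)/\tau)$ are bounded in $H^s \times H^{s-1}$
  independently of $h$ and $E_\ast$, and for which $E^n > E_\ast$ at
  some time
  \[
    n\tau \le Ch^{-1-(2\ell-2)s}.
  \]
\end{theorem}
\begin{mproof}
Define $\omega = \omega_k$ by $\sin(\omega/2) = \lambda\sin(kh/2)$,
and put $\Delta_k = (2\ell\omega_k-2\pi)/\tau$.  Let $\kappa \in
(0,\pi)$ solve $\lambda\sin(\kappa/2) = \sin(\pi/2\ell)$.  For $k =
\lfloor \kappa/h \rfloor$ the numbers $\Delta_k$ are bounded, and
\[
  \Delta_{k+1}-\Delta_k \to \frac{2\ell\cos(\kappa/2)}{\cos(\pi/2\ell)}
  \quad \text{as } h \to 0.
\]
This limit is strictly increasing in $\lambda$.  We exclude the
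countably many $\lambda$ for which it lies in $\calZ-\calZ$.  It is
enough to show that every sequence of meshes with $h \to 0$ has a
subsequence on which the conclusion holds with some $C$.  Passing to a
subsequence, and replacing $k$ by $k+1$ if necessary, we may assume
that $\Delta_k \to \Delta \notin \calZ$.

For the fields (\ref{ansatz}), the scheme reads
\begin{align*}
  q^{n+1}-2q^n+q^{n-1} &= -\tau^2\big(\nabla U(q^n) +
  (z^n)^{2\ell}\nabla B(q^n)\big), \\
  z^{n+1}-2z^n\cos\omega+z^{n-1} &= -2\ell\tau^2B(q^n)(z^n)^{2\ell-1}.
\end{align*}
Put $\bx_n = (q^n,(q^n-q^{n-1})/\tau)$ and $\zeta_n =
(e^{i\omega}z^n-z^{n-1})/(i\sin\omega)$.  Then $z^n = \Re\zeta_n$ and
\[
  \zeta_{n+1} = e^{i\omega}\Big( \zeta_n +
  \frac{2i\ell\tau^2}{\sin\omega}B(\bx_n)(\Re\zeta_n)^{2\ell-1} \Big).
\]
Write $\zeta_n = A_ne^{i\varphi_n}$, $r_n = \log A_n$ and $\psi_n =
2\ell\varphi_n - \pi/2 - 2\pi n - \Delta n\tau$.  For bounded $A_n$ we
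obtain $\psi_{n+1}-\psi_n = \tau(\Delta_k-\Delta) + O(\tau^2)$ and
\be \label{leapr}
  r_{n+1}-r_n = \frac{2\ell\tau^2A_n^{2\ell-2}}{\sin\omega}
  \big(B(\bx_n)\cos^{2\ell-1}\varphi_n\sin\varphi_n + O(\tau^2)\big).
\ee
The step for $\bx$ is the symplectic Euler step for $H$, up to
$O(\tau A_n^{2\ell})$.  All these estimates hold in $C^1$.  We apply
corollary~\ref{cor:steer} with $r_0 = s\log h$ and $r_1 = \log(A_\ast
h)$, where $A_\ast > 1$ is a large constant.  As $z^0$ and $z^1$ are
$O(h^s)$, the data are bounded in $H^s \times H^{s-1}$.

The function $\cos^{2\ell-1}\varphi\sin\varphi$ is equal to
$2^{1-2\ell}\sin2\ell\varphi$ plus a combination of the $\sin2m\varphi$
with $0 < m < \ell$.  For such $m$, the sequence $b_n =
B(\bx_n)e^{2im\varphi_n}$ satisfies $b_{n+1} = e^{2\pi im/\ell}b_n +
O(\tau)$, so its sum over $n_1$ steps is $O(1)$.  On the other hand,
$\sin2\ell\varphi_n = \cos(\Delta n\tau+\psi_n)$, so by (\ref{sum})
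the sum of $B(\bx_n)\sin2\ell\varphi_n$ over $n_1$ steps is at least
$1/(2\tau)$.  During these steps $A_n$ changes only by a factor
$1+O(\tau)$.  We conclude from (\ref{leapr}) that, for some $c_1 > 0$,
\[
  r_{n+n_1}-r_n \ge c_1\tau A_n^{2\ell-2} \quad \text{for } n <
  n_\ast-n_1.
\]

This has two consequences.  First, $A^{2-2\ell}$ decreases by at least
a fixed multiple of $\tau$ in every $n_1$ steps, so that $n_\ast\tau
\le Ch^{-1-(2\ell-2)s}$.  Secondly, $A^2$ increases by at least
$c_1\tau A^{2\ell}$ in these steps, so that
\[
  \sum_{n < n_\ast} \tau A_n^{2\ell} \le C\tau^{-1}(A_\ast h)^2 = O(h).
\]
Using a modified Hamiltonian of sufficiently high order for the
symplectic Euler method, we get $H(\bx_n)-H_0 = O(h)$ for $n \le
n_\ast$.  Hence $A_{n_\ast} > A_\ast h$.  As $\fm$ and $\fk$ are
positive definite and $kh \to \kappa$, the energy $E^{n_\ast}$ is at
least a fixed multiple of $A_\ast^2$.  It exceeds $E_\ast$ if $A_\ast$
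is large.
\end{mproof}

Take the pair of example~\ref{ex:chaotic} and $\ell = \lfloor
\pi/\Theta \rfloor + 1$.  For all but countably many $\lambda < 1$,
theorem~\ref{thm:main} (with remark~\ref{rem:proper}) and
theorem~\ref{thm:leap} then show that the time for which the leapfrog
scheme keeps all bounded energies bounded lies between
$c_0h^{2-N/2}$ and $Ch^{-N-1}$.  Its exponent is thus of the order of
$1/\lambda$ for small Courant numbers.

\section{Conclusions and outlook}

We have shown that the variational structure of a multisymplectic
integrator leads to a long-time energy law for large and rough fields,
provided that the numerical frequency band is narrow enough.  The time
scale is a power of the mesh width, and we found the optimal power for
the class of Lagrangians of wave type.  Multisymplecticity alone does
not give the exponentially long times of mechanics, even for analytic
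data.  In the box scheme the cause is a mode of negative energy, and
corollary~\ref{cor:cure} shows that a single additional term in the
Lagrangian restores conservation beyond every power of $h$.

Several questions remain.  The solutions of section~\ref{sec:examples}
are specially chosen and have several components.  We do not know how
fast typical solutions drift, nor whether the same results hold for a
scalar equation such as sine-Gordon.  For the leapfrog scheme,
theorem~\ref{thm:leap} leaves open both the exact exponent and the
case of analytic data.

Finally, the smallness of the increments in section~\ref{sec:chart}
comes from the fact that the energy is subcritical in one space
dimension.  For wave maps in two dimensions this is no longer so, and
a large-data theory would have to account for concentration of energy
at the scale of the mesh.

\end{document}
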